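\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt}

\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\PP{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\ex{{\rm ex}}
\def\Ent{{\rm Ent}}

\begin{document}

\title{The exponents of subgraph counts in somewhere dense classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a monotone nowhere dense class, the maximum number of copies of a fixed graph $H$ in an $n$-vertex graph grows with an integer exponent. This paper determines which exponents arise outside these classes.

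Let $\G$ be any monotone somewhere dense class, for example the class of $2$-degenerate graphs, and let $\alpha\geq1$ be the limit of a computable sequence of rationals. We prove that one can choose $H$ and forbid finitely many subgraphs in $\G$ so that the maximum number of copies of $H$ is $n^{\alpha+o(1)}$. No other positive exponent occurs if membership in $\G$ is decidable. Moreover, no algorithm approximates the exponent to within any given additive constant, even for a suitable fixed $H$. The same classification and inapproximability hold for Tur\'an numbers of finite families of uniform hypergraphs, and the inapproximability holds for generalized Tur\'an numbers with a single forbidden graph. Our main tool recovers a finite field with an automorphism from a large set of tuples that only locally resembles a part of such a field.
\end{abstract}

\section{Introduction}\label{sec:intro}

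For a graph $H$ and a class $\G$ of graphs, let $\ex(H,\G,n)$ be the largest number of subgraphs isomorphic to $H$ in an $n$-vertex member of $\G$. The most basic information about this function is its {\it asymptotic logarithmic density}
$$\limsup_{n\to\infty}\frac{\log \ex(H,\G,n)}{\log n}.$$
This number is the correct normalization for any limit theory of subgraph counts in $\G$. When the limit exists, we call it the {\it exponent}.

For robustly sparse classes it is well understood. Questions of Eppstein \cite{e} were answered for graphs on surfaces by Huynh, Joret and Wood \cite{hjw}. Ne\v{s}et\v{r}il and Ossona de Mendez \cite{no_count} proved that the density is an integer for induced subgraph counts in hereditary nowhere dense classes. Liu \cite{liu} identified this integer, also for subgraph and homomorphism counts, as the number of parts of $H$ that can be duplicated independently within the class. He also showed that the exponent is an explicit integer for the class of all $d$-degenerate graphs, which is somewhere dense when $d\geq2$.

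Other classes are studied in Tur\'an-type problems, where finitely many subgraphs are forbidden. Much of the work on their exponents is guided by the conjectures of Erd\H{o}s and Simonovits on rational exponents (see \cite{fs}). Bukh and Conlon \cite{bc} realized every rational in $[1,2]$ as the exponent of the number of edges for a finite forbidden family, and a proof for a single forbidden graph is reported in \cite{ab}. Rational exponents were realized for hypergraphs by Frankl \cite{frankl} and Fitch \cite{fitch}, and for subgraph counts by English, Halfpap and Krueger \cite{ehk} and by English and Spiro \cite{es}. Hou and Yang \cite{hy} realized every rational $\alpha\geq1$ as the exponent of a subgraph count with one forbidden graph. These results construct exponents, but they do not say what the set of all exponents is, or how to find the exponent of a given problem.

\begin{question}\label{que}
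Which real numbers are exponents of subgraph counts in classes defined by finitely many forbidden subgraphs? Can the exponent be computed, at least approximately, from $H$ and the forbidden subgraphs?
\end{question}

We answer both parts of Question \ref{que}. Our constructions work inside every monotone class to which the theorems of \cite{no_count,liu} do not apply.

\subsection{Main results}

A class is {\it monotone} if it is closed under taking subgraphs. The {\it $p$-subdivision} of a graph is obtained by subdividing every edge exactly $p$ times. A monotone class is {\it somewhere dense} if, for some $p\geq0$, it contains the $p$-subdivision of every graph. Otherwise it is {\it nowhere dense}. This agrees with the usual definition by shallow minors \cite{no_book}. For a finite set $\F$ of graphs, $\G_\F$ denotes the class of members of $\G$ with no subgraph isomorphic to a member of $\F$.

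A real number is {\it limit computable} if it is the limit of a computable sequence of rationals, and {\it limsup computable} if it is the upper limit of such a sequence. No bound on the speed of convergence is required. For instance, the halting probability of a universal machine is limit computable but not computable. Not every limsup computable number is limit computable \cite{zw}.

\begin{theorem}\label{classification}
Let $\G$ be a monotone somewhere dense class, and let $\alpha\geq1$.
\begin{enumerate}
\item If $\alpha$ is limit computable, then there exist a graph $H$ and a finite set $\F$ of graphs such that $\ex(H,\G_\F,n)=n^{\alpha+o(1)}$.
\item If $\alpha$ is limsup computable, then there exist a graph $H$ and a finite set $\F$ of graphs such that $\ex(H,\G_\F,n)$ has asymptotic logarithmic density $\alpha$.
\end{enumerate}
If membership in $\G$ is decidable, then no other positive number occurs as an exponent, or as an asymptotic logarithmic density, respectively.
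\end{theorem}

In particular, Theorem \ref{classification} gives the exact set of positive exponents for the class of all graphs and for the class of $2$-degenerate graphs. Together with \cite{liu}, it yields a dichotomy for monotone classes $\G$. Either every finite asymptotic logarithmic density in the classes $\G_\F$ is an integer, or every limsup computable number $\alpha\geq1$ is one of these densities.

\begin{theorem}\label{gap}
For every monotone somewhere dense class $\G$ and every $g>0$, there exist a graph $H$ and rationals $\alpha_0,\alpha_1$ with $\alpha_1-\alpha_0>g$ such that the following holds. From a Turing machine one can compute a finite set $\F$ of graphs such that $\ex(H,\G_\F,n)=n^{\alpha_1+o(1)}$ if the machine halts, and $\ex(H,\G_\F,n)=n^{\alpha_0+o(1)}$ otherwise.
\end{theorem}

We obtain similar results for two classical extremal functions. For a finite family $\F$ of $k$-uniform hypergraphs, $\ex(n,\F)$ is the largest number of edges of an $\F$-free $k$-uniform hypergraph on $n$ vertices. For graphs $H$ and $F$, $\ex(n,H,F)$ is the largest number of copies of $H$ in an $F$-free graph on $n$ vertices \cite{as}.

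\begin{theorem}\label{hyper}
A positive number $\alpha$ satisfies $\ex(n,\F)=n^{\alpha+o(1)}$ for some finite family $\F$ of uniform hypergraphs if and only if $\alpha\geq1$ and $\alpha$ is limit computable. For every $g>0$ there exists $k$ such that no algorithm approximates the exponent to within $g$ for all finite $k$-uniform families that have one.
\end{theorem}

\begin{theorem}\label{single}
For every limit computable number $\alpha$ there exist graphs $H,F$ and an integer $t$ such that $\ex(n,H,F)=n^{\alpha+t+o(1)}$. For no $g>0$ is there an algorithm that approximates the exponent of $\ex(n,H,F)$ to within $g$ for all pairs $(H,F)$ that have one.
\end{theorem}

Related undecidability theorems are due to Hatami and Norine \cite{hn} for inequalities between homomorphism densities, and to Yashfe \cite{y} for membership in the closure of the entropy cone. They concern exact questions. Bowen, Chapman, Lubotzky and Vidick \cite{bclv,bcv} proved an inapproximability theorem for local statistics of bounded degree structures, where a constant fraction of the structure decides the answer. For exponents, the encoded computation must survive when all but an $n^{-\epsilon}$ fraction of the structure is deleted. We use none of these theorems.

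\subsection{Organization of this paper}

In Section \ref{sec:field} we consider large sets of tuples in which every few tuples can be evaluated in some field with an automorphism. We prove that such a set determines one finite field, and that prescribed universal statements hold in this field without exception. The argument uses the path counting of Balog, Szemer\'edi and Gowers \cite{g}, and the idea of Bourgain, Katz and Tao \cite{bkt} that quotients of differences form a field. Unlike in \cite{bkt}, no ambient field is given. This is a real difficulty: Gowers and Long \cite{gl} showed that a locally consistent partial multiplication table need not come from a group.

In Section \ref{sec:arith} we write universal statements that make such a field carry out a computation, and that bound the size of one of its subsets by the output. The idea that field elements can code arbitrary subsets of the fixed field appears in work of Zou \cite{zou}. In Section \ref{sec:relations} we combine the two ingredients into our main technical result (Theorem \ref{main}) and rescale its exponent. Theorems \ref{classification}--\ref{single} are deduced in Section \ref{sec:graphs}.

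\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, and $\Ent$ denotes Shannon entropy. A {\it relation of arity $r$} is a finite set of $r$-tuples. A property $\PP$ of relations of arity $r$ is {\it local} if
\begin{itemize}
\item it is unchanged when the entries of any one coordinate are renamed injectively, and
\item there exists $K$ such that a relation has $\PP$ if and only if all its subsets of size at most $K$ have $\PP$.
\end{itemize}
Such a property is described by $K$ and a finite list. Let $\ex(\PP,n)$ be the largest size of a subset of $[n]^r$ with property $\PP$. The {\it upper exponent} of $\PP$ is $\limsup \log\ex(\PP,n)/\log n$. It is called the {\it exponent} when the limit exists.

\section{Recovering a finite field}\label{sec:field}

{\it Terms} are built from variables and constants $0,1,c_1,\dots,c_s$ using $+,-,\cdot$, inversion and a unary function $\sigma$. We set $0^{-1}=0$. A {\it rule} says that a Boolean combination of equations between terms holds for all values of its variables. Some pairs of variables may be restricted to a set $D\subseteq F^2$, some variables may be restricted to a set $S\subseteq F$, and the others range over a field $F$. A {\it specification} $\psi$ is a finite list of rules that includes the following one.
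\begin{itemize}
\item[(A0)] For all $(x,y),(x',y')\in D$, we have $x=x'$ if and only if $y=y'$.
\end{itemize}
A {\it model} of $\psi$ consists of a finite field $F$, an automorphism $\sigma$ of $F$, values for the constants, and sets $D,S$, such that all rules hold. It is {\it full} if $|D|=|F|$.

A {\it block} is a tuple of positive integers with coordinates named $z,\xi,\eta,a,b,e_*$, and $e_g$ for each $g$ in the list
\begin{equation}\label{list}
1,\ \xi,\ \sigma\xi,\ \eta,\ z,\ c_1,\ \dots,\ c_s .
\end{equation}
A {\it symbol} is an entry together with the name of its coordinate. We use symbols as variables in terms. A {\it $K$-realization} of a set $\C$ of blocks consists of a field, an arbitrary map $\sigma$ from this field to itself, and values for the constants and for the symbols of $\C$, such that the following hold.
\begin{itemize}
\item[(R1)] Distinct symbols of the same coordinate have distinct values.
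\item[(R2)] Every block satisfies $e_*=\xi+b$, and $e_g=ga+b$ for every $g$ in (\ref{list}).
\item[(R3)] The rules of $\psi$ and the identities $\sigma1=1$, $\sigma(u+v)=\sigma u+\sigma v$, $\sigma(uv)=\sigma u\,\sigma v$ hold under every substitution of the following kind. Pairs restricted to $D$ are replaced by pairs $(\xi,\eta)$ of blocks in $\C$. Variables restricted to $S$ are replaced by $z$-symbols of $\C$. The other variables are replaced by terms of length at most $K$ in the symbols of $\C$.
\end{itemize}
A set of blocks is {\it $K$-consistent} if each of its subsets of size at most $K$ has a $K$-realization.

Whether a finite set of blocks has a $K$-realization is decidable. Indeed, only finitely many terms are involved. Introduce a variable for each of them, and require $\sigma$ to take equal values at equal arguments. This gives an existential sentence about fields, and the theory of algebraically closed fields is decidable.

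In a $K$-consistent set with $K\geq2$, the $\xi$-symbol of a block determines its $\eta$-symbol, which we denote by $\eta(\xi)$. This follows from (A0) and (R1). By (R1) and (R2), a block is then determined by its symbols $z,\xi,a,b$.

\begin{lemma}\label{extraction}
There exists an absolute positive integer $C$ such that the following holds. Let $\psi$ be a specification, let $K$ be at least $C$ times the length of $\psi$, and let $L\geq2$ and $n\geq L^C$. Let $\B$ be a $K$-consistent set of blocks with entries in $[n]$. Let $Z$ be a nonempty set of $z$-symbols, each of which lies in at least $n^3/L$ blocks of $\B$. Then $\psi$ has a model with
$$|F|\leq L^Cn,\qquad |D|\geq n/L^C,\qquad |S|\geq |Z|/L^C .$$
\end{lemma}

\begin{pf}
We may assume that the $z$-symbol of every block is in $Z$. We write $x\gtrsim y$, or $y\lesssim x$, if $x\geq y/L^k$ for an absolute constant $k$.

An equation or inequation between terms is {\it $k$-provable} if some set of at most $k$ blocks of $\B$ contains all its symbols and satisfies it in every $K$-realization. It is {\it provable} if it is $k$-provable for an absolute constant $k$. A realization of a set of blocks restricts to its subsets. So we may combine provable statements, at the cost of adding their constants. By consistency, a statement and its negation are not both $(K/2)$-provable. In particular, provably equal symbols of the same coordinate are identical.

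Only finitely many absolute constants arise below, and we take $C$ to be much larger than all of them. Thus every set of size $\gtrsim n$ has at least two elements.

Call a $b$-symbol {\it popular} if it lies in at least $|Z|n^2/(2L)$ blocks, and let $\delta=1/(2L)$. There are at least $|Z|n^3/L$ blocks, and each $b$-symbol lies in at most $|Z|n^2$ of them. So at least $\delta n$ symbols are popular.

\medskip
\noindent{\bf Claim 1:} There exist a set $B$ of popular symbols with $|B|\gtrsim n$ and a map $\kappa$ from $B\times B$ to a set of size $\lesssim n$, such that $b_1-b_2=b_3-b_4$ is provable whenever $\kappa(b_1,b_2)=\kappa(b_3,b_4)$.

\noindent{\bf Proof of Claim 1:}
Join an $a$-symbol to a popular $b$-symbol if they lie in a common block. Each pair $(a,b)$ lies in at most $|Z|n$ blocks, so every popular symbol has degree at least $\delta n$. Let $e(a,b)$ be the $e_1$-symbol of a block containing $a$ and $b$. Since $e(a,b)=a+b$ is provable, any two of the symbols $a,b,e(a,b)$ determine the third.

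Call an ordered pair of popular symbols {\it bad} if they have fewer than $\delta^4n/32$ common neighbors. Let $Y$ be the neighborhood of a uniformly random $a\in[n]$, and let $N$ be the number of bad pairs in $Y$. The expectation of $|Y|^2-16N$ is at least $\delta^4n^2/2$. So we can fix $Y$ with $|Y|\geq\delta^2n/2$ and $N\leq|Y|^2/16$. Let $B$ consist of the members of $Y$ that form a bad pair with at most $|Y|/4$ members of $Y$. Then $|B|\geq3|Y|/4$, and any $b_1,b_2\in B$ are joined by $\gtrsim n^3$ walks $b_1,a,b,a',b_2$. For each such walk,
$$b_1-b_2=e(a,b_1)-e(a,b)+e(a',b)-e(a',b_2)$$
is provable. Given $b_1$, the four symbols on the right determine $a$, then $b$, and then $a'$. So the set $W(b_1,b_2)\subseteq[n]^4$ of these quadruples has size $\gtrsim n^3$.

Choose a maximal family of pairs whose sets $W$ are pairwise disjoint. It has $\lesssim n$ members. Let $\kappa(b_1,b_2)$ be a member whose set meets $W(b_1,b_2)$. Then $b_1-b_2$ provably equals the difference of that member.
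$\Box$

\medskip
For a term $g$, a {\it line of slope $g$} is a set $P\subseteq B\times B$ whose members have distinct first entries, such that
$$b_2-b_2'=g\cdot(b_1-b_1')$$
is provable for all $(b_1,b_2),(b_1',b_2')\in P$. We say that $g$ is {\it rich} if there is such a line with $|P|\gtrsim n$. A term that provably equals a rich term is rich. When two tuples are being compared, we write $\Delta b$ for the difference $b-b'$ of their corresponding entries.

\medskip
\noindent{\bf Claim 2:} There exist $Z'\subseteq Z$ with $|Z'|\gtrsim|Z|$, a set $X$ of $\xi$-symbols with $|X|\gtrsim n$, and a map $\pi:X\to B$ such that the following hold.
\begin{itemize}
\item The terms $1,c_1,\dots,c_s$, the members of $Z'$, and the terms $\xi,\sigma\xi,\eta(\xi)$ for $\xi\in X$ are rich.
\item For all $\xi,\xi'\in X$, the equation $\xi+\pi(\xi)=\xi'+\pi(\xi')$ is provable.
\end{itemize}

\noindent{\bf Proof of Claim 2:}
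There are $\gtrsim|Z|n^3$ blocks whose $b$-symbol is in $B$. Hence there are $\gtrsim|Z|n$ pairs $(z,\xi)$ each of which lies in $\gtrsim n^2$ of these blocks. Call these pairs {\it heavy}.

Fix a heavy pair and a term $g$ from (\ref{list}). By the Cauchy--Schwarz inequality, there are $\gtrsim n^3$ triples $(a,b_1,b_2)$ with $b_1,b_2\in B$ such that both $(z,\xi,a,b_1)$ and $(z,\xi,a,b_2)$ define blocks. For $\gtrsim n$ of these triples, the $e_1$-symbol of the first block and the $e_g$-symbol of the second block are the same. For any two such triples, $\Delta b_1=-\Delta a$ and $\Delta b_2=-g\Delta a$ are provable. So $b_1$ determines the triple, and the pairs $(b_1,b_2)$ form a line of slope $g$. Thus $g$ is rich.

Let $Z'$ be the set of $z$-symbols of heavy pairs, so $|Z'|\gtrsim|Z|$. There are $\gtrsim n$ symbols $\xi$ in heavy pairs, and each shares a block with $\gtrsim n$ members of $B$. Among the resulting pairs $(\xi,b)$, there are $\gtrsim n$ with the same $e_*$-symbol. These pairs form a matching, which defines $X$ and $\pi$.
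$\Box$

\medskip
Let $\Q$ be the set of terms $(\xi_1-\xi_2)(\xi_3-\xi_4)^{-1}$ with $\xi_1,\dots,\xi_4\in X$ and $\xi_3\neq\xi_4$.

\medskip
\noindent{\bf Claim 3:} Let $g$ and $h$ be rich. Then $gh$, $g-h$ and $g^{-1}$ are rich, one of $g=0$ and $g\neq0$ is provable, and $g$ provably equals a member of $\Q$. The constants in these conclusions depend only on the constants for $g$ and $h$.

\noindent{\bf Proof of Claim 3:}
Let $P$ and $P'$ be lines of slopes $g$ and $h$ and of size $\gtrsim n$. Write their members as $(b_1,b_2)$ and $(b_3,b_4)$, respectively.

Choose $\gtrsim n$ members of $P\times P'$ with the same value of $\kappa(b_2,b_3)$. For any two of them, $\Delta b_3=\Delta b_2=g\Delta b_1$ and $\Delta b_4=gh\Delta b_1$ are provable. So $b_1$ determines the member, and the pairs $(b_1,b_4)$ form a line of slope $gh$.

By the Cauchy--Schwarz inequality, $\gtrsim n^3$ quadruples satisfy $\kappa(b_5,b_6)=\kappa(b_7,b_8)$. By fixing $b_8$, we get a set $\Omega$ of $\gtrsim n^2$ triples $(b_5,b_6,b_7)$ on which $\Delta b_7=\Delta b_5-\Delta b_6$ is provable. Choose $\gtrsim n$ members of $P\times P'\times\Omega$ with the same values of $\kappa(b_1,b_3)$, $\kappa(b_2,b_5)$ and $\kappa(b_4,b_6)$. For any two of them,
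$$\Delta b_3=\Delta b_1,\qquad \Delta b_5=g\Delta b_1,\qquad \Delta b_6=h\Delta b_1,\qquad \Delta b_7=(g-h)\Delta b_1$$
are provable. Again $b_1$ determines the member, so the pairs $(b_1,b_7)$ form a line of slope $g-h$.

If two members of $P$ have the same second entry, then $g=0=g^{-1}$ is provable. Otherwise $g\neq0$ is provable, and swapping the entries of $P$ gives a line of slope $g^{-1}$.

Finally, $X\times X\times P$ has $\gtrsim n^3$ members $(\xi_1,\xi_2,(b_1,b_2))$. So two distinct members have the same values of $\kappa(\pi(\xi_1),b_1)$ and $\kappa(\pi(\xi_2),b_2)$. Then $\Delta\xi_1=-\Delta b_1$ and $\Delta\xi_2=-\Delta b_2=g\Delta\xi_1$ are provable. The two symbols $\xi_1$ differ, since otherwise the two members coincide. So $g=\Delta\xi_2(\Delta\xi_1)^{-1}$ is provable.
$\Box$

\medskip
By Claims 2 and 3, every $f\in\Q$ is rich. If $f=(\xi_1-\xi_2)(\xi_3-\xi_4)^{-1}$, then $\sigma f=(\sigma\xi_1-\sigma\xi_2)(\sigma\xi_3-\sigma\xi_4)^{-1}$ is provable by (R3), so $\sigma f$ is rich as well. Applying Claim 3 a bounded number of further times, we obtain an absolute constant $k_0$ such that the following hold for all $f,g\in\Q$.
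\begin{itemize}
\item[(i)] One of $f=g$ and $f\neq g$ is $k_0$-provable.
\item[(ii)] Each of $f+g$, $f-g$, $fg$, $f^{-1}$ and $\sigma f$ is $k_0$-provably equal to a member of $\Q$. So is each constant, each $z\in Z'$, and each of $\xi$ and $\eta(\xi)$ for $\xi\in X$.
\end{itemize}
Write $f\approx g$ if $f=g$ is $k_0$-provable. By (i), any $(K/2)$-provable equation between members of $\Q$ is already $k_0$-provable. Hence $\approx$ is an equivalence relation, and (ii) gives well-defined operations and constants on the finite set $F=\Q/{\approx}$. Let $D\subseteq F^2$ be the image of $\{(\xi,\eta(\xi)):\xi\in X\}$, and let $S\subseteq F$ be the image of $Z'$. By (R1), $|D|=|X|$ and $|S|=|Z'|$.

Consider an instance in $F$ of a field axiom, of an identity in (R3), or of a rule of $\psi$. Choose a representative in $\Q$ for the value of each subterm. Collect blocks that prove the relations (ii) between these representatives, and that decide each equation of the instance by (i). Add blocks containing the members of $D$ and $S$ that are used. This takes at most $K$ blocks, so there is a $K$-realization. Each equation of the instance has the same truth value in $F$ as in this realization, and the instance holds in the realization. So it holds in $F$. Therefore $F$ is a finite field, $\sigma$ is an endomorphism and hence an automorphism, and we have a model of $\psi$.

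It remains to bound $|F|$. For each element of $F$, choose a representative $g\in\Q$, a line $P$ of slope $g$ and size $\gtrsim n$, and a member $(b_1',b_2')\in P$. The other members $(b_1,b_2)$ of $P$ give $\gtrsim n$ distinct pairs $(\kappa(b_1,b_1'),\kappa(b_2,b_2'))$. If one pair arises from two representatives, then they are provably equal, because $b_1-b_1'$ is provably nonzero. There are $\lesssim n^2$ possible pairs, so $|F|\lesssim n$.
\end{pf}

\section{Arithmetic in a finite field with an automorphism}\label{sec:arith}

We first force the field to have a particular shape. Let $D-D$ be the set of differences of members of $D$ in the additive group $F^2$. For $u\in F$, write $x\to_u x'$ if there exists $y$ such that $(x,y)$ and $(x',uy)$ belong to $D-D$. This condition is existential, so it may be used as a hypothesis in a rule. Take constants $\zeta,\tau,\lambda,\gamma$, and consider (A0) together with the following rules.
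\begin{itemize}
\item[(A1)] $\sigma\zeta=\zeta$, $\sigma\tau=\zeta\tau$, $\tau\neq0$ and $\lambda\neq0$.
\item[(A2)] If $x\to_\tau x'$, then $x'=\lambda\,\sigma x$. If $\sigma u=u$ and $x\to_ux'$, then $x'=ux$.
\item[(A3)] Suppose that $u\neq0$, $\sigma u=au$, $\sigma a=a$, and $x_i\to_ux_i'$ for $i\in[4]$. If $x_1x_2=x_3x_4$, then $x_1'x_2'=x_3'x_4'$.
\item[(A4)] If $\sigma a=a\neq0$, then $\sigma v-av\neq\gamma$ for every $v$.
\end{itemize}

\begin{lemma}\label{shape}
For every odd prime $p$, the rules (A0)--(A4) have a full model in which $|F|=p^{p-1}$ and $\sigma x=x^p$. Conversely, consider any model with $|D|>|F|^{5/6}$. Let $k$ be the fixed field of $\sigma$, and let $q=|k|$. Then $|F|=q^{q-1}$, the element $\zeta$ generates $k^*$, and every $a\in k^*$ is an eigenvalue of the $k$-linear map $\sigma$.
\end{lemma}

\begin{pf}
Let $|F|=p^{p-1}$ and $\sigma x=x^p$, and let $\zeta$ be a primitive root modulo $p$. By the normal basis theorem, $\sigma$ has characteristic polynomial $X^{p-1}-1$ over ${\mathbb F}_p$. So every $a\in{\mathbb F}_p^*$ is a simple eigenvalue. Let $\tau$ be an eigenvector for $\zeta$. Then $\tau^{p-1}=\zeta$, and $\tau$ has $p-1$ distinct conjugates, so its minimal polynomial is $X^{p-1}-\zeta$. The eigenvectors of $\sigma$ are the nonzero ${\mathbb F}_p$-multiples of the powers of $\tau$.

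Choose $\lambda$ with norm $\zeta$, and let $\Lambda(x)=\lambda\,\sigma x$. Then $\Lambda^{p-1}$ is multiplication by $\zeta$. So $\Psi(h(\tau))=h(\Lambda)(1)$, for $h\in{\mathbb F}_p[X]$, defines an ${\mathbb F}_p$-linear map $\Psi:F\to F$. Its kernel is a proper ideal, so it is a bijection. Let $D=\{(\Psi(y),y):y\in F\}$. If $u=c\tau^i$ with $c\in{\mathbb F}_p$, then $x\to_ux'$ means that $x'=c\Lambda^i(x)$, which is $\sigma^ix$ times a factor independent of $x$. This gives (A2) and (A3). For (A4), take $\gamma=\sum_{i=0}^{p-2}\tau^i$.

For the converse, let $\lambda_0=1$ and $\lambda_{i+1}=\lambda\,\sigma\lambda_i$. We prove by induction on $i$ that
\begin{equation}\label{power}
x\to_{\tau^i}x'\quad\hbox{implies}\quad x'=\lambda_i\,\sigma^ix .
\end{equation}
The case $i=0$ follows from (A2). Assume that (\ref{power}) holds for $i$. Among the triples of members $(x_1,y_1),(x_2,y_2),(x_3,y_3)$ of $D$, at least $|D|^3/|F|^2>|F|^{1/2}$ have the same value of $(\tau^iy_1-y_2,\ \tau^{i+1}y_1-y_3)$. By (A0), $x_1$ determines such a triple. So their entries $x_1$ form a set $Y$ with $|Y|>|F|^{1/2}$.

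Subtracting two triples shows that every $x\in Y-Y$ has elements $x',x''$ with $x\to_{\tau^i}x'$, $x'\to_\tau x''$ and $x\to_{\tau^{i+1}}x''$. By induction and (A2),
\begin{equation}\label{onY}
x\to_{\tau^{i+1}}\lambda_{i+1}\sigma^{i+1}x\qquad\hbox{for all }x\in Y-Y.
\end{equation}
Now let $x_1\to_{\tau^{i+1}}x_1'$ be arbitrary, and fix a nonzero $x_3\in Y-Y$. The map $(v,w)\mapsto x_1v-x_3w$ is not injective on $Y^2$. So $x_1x_2=x_3x_4$ for some $x_2,x_4\in Y-Y$ with $x_2\neq0$. By (A3) and (\ref{onY}),
$$x_1'\cdot\lambda_{i+1}\sigma^{i+1}x_2=\lambda_{i+1}^2\,\sigma^{i+1}(x_3x_4)=\lambda_{i+1}^2\,\sigma^{i+1}(x_1x_2).$$
This proves (\ref{power}) for $i+1$.

Let $d$ be the multiplicative order of $\zeta$, so $d$ divides $q-1$ and $\tau^d\in k$. By (A2) and by (\ref{onY}) with $i+1=d$, the equation $\lambda_d\sigma^dx=\tau^dx$ has more than $|F|^{1/2}$ solutions. The ratio of two nonzero solutions is fixed by $\sigma^d$. So the fixed field of $\sigma^d$ has more than $|F|^{1/2}$ elements, and hence equals $F$. Thus $[F:k]\leq d\leq q-1$. By (A4), $\sigma-a$ is not surjective for any $a\in k^*$. So $\sigma$ has $q-1$ distinct eigenvalues, and $[F:k]=d=q-1$.
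\end{pf}

\bigskip

In either situation of Lemma \ref{shape}, $F$ is the direct sum of one-dimensional eigenspaces $E_a$ for $a\in k^*$. The image of $\sigma-a$ is the sum of the eigenspaces other than $E_a$. By (A4), the component $\gamma_a$ of $\gamma$ in $E_a$ is nonzero. So we can write each $c\in F$ uniquely as
$$c=\sum_{a\in k^*}\hat c(a)\gamma_a\qquad\hbox{with }\hat c(a)\in k.$$
Put $\hat c(0)=0$. Then $c\mapsto\hat c$ is a bijection from $F$ to the set of all functions $k\to k$ that vanish at $0$. For $a\in k^*$ and $b\in k$,
$$\hat c(a)=b\quad\hbox{if and only if}\quad c-b\gamma=\sigma v-av\ \hbox{ for some }v\in F.$$
Consequently, rules may mention the values of these functions. To say that $\hat c(a)$ has some property, we say that every $b\in k$ has this property if it satisfies the existential condition above, or if $a=b=0$. In this way we can express any universal statement about the field $k$, finitely many constants in $k$, finitely many unknown functions $k\to k$ vanishing at $0$, and the functions $\hat z$ for $z\in S$.

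\begin{lemma}\label{arithmetic}
There exists an absolute constant $s$ such that the following holds. From a program for a sequence $(\rho_j)_{j\geq1}$ of rationals in $(0,1]$, one can compute a specification $\psi$ with $s$ constants for which there are numbers $\rho(p)$, defined for all large primes $p$, with these properties.
\begin{enumerate}
\item $\limsup_p\rho(p)=\limsup_j\rho_j$, and $\rho(p)$ converges if $\rho_j$ converges.
\item For every large prime $p$, $\psi$ has a full model with $|F|=p^{p-1}$ and $|S|=|F|^{\rho(p)+o(1)}$.
\item Every model of $\psi$ with $|D|>|F|^{5/6}$ has $|F|=p^{p-1}$ for a prime $p$, and satisfies $|S|\leq|F|^{\rho(p)+o(1)}$ as $|F|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{pf}
Write $\rho_j=u_j/v_j$ with positive integers $u_j,v_j$ and $v_j\geq j$. We use the theorem of Davis, Putnam, Robinson and Matiyasevich that every computably enumerable set is Diophantine \cite{mat}. Applied to a universal set, it gives a fixed integer polynomial $P(\iota,j,u,v,\bar y)$ with the following property. From the program one can compute a positive integer $\iota$ such that, for all positive integers $j,u,v$, the equation $P(\iota,j,u,v,\bar y)=0$ has a solution $\bar y$ in positive integers if and only if $(u,v)=(u_j,v_j)$. Let $\ell=\max\{3,1+\deg P\}$.

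The specification consists of (A0)--(A4) and the rules below. All their new constants and variables are in $k$, except for $z$ and the constants that code functions.

{\it The field $k$ is prime.} Take a function $f$ such that $f(1)=1$, $f(a)\neq0$ for $a\neq0$, and $f(\zeta a)=f(a)+1$ whenever $a\neq0$ and $\zeta a\neq1$. Since $\zeta$ generates $k^*$, such a function exists if and only if $1,\dots,q-1$ are nonzero in $k$, that is, $q$ is a prime $p$. We identify $k$ with $\{0,\dots,p-1\}$.

{\it Intervals.} For a constant $w$, take a function $\chi$ such that $\chi(a+1)=\chi(a)+[a=0]-[a=w]$ for all $a$, where the brackets are indicators. Then $\chi$ is the indicator of $\{1,\dots,w\}$. So rules may use the condition $1\leq a\leq w$ and its negation. We do this for $w\in\{N-1,N,j,u\}$, with the constants introduced next.

{\it A bound for the computation.} Take a constant $N$, and require that $1+\sum_{i<\ell}a_iN^i\neq0$ whenever $0\leq a_0,\dots,a_{\ell-1}\leq N-1$. Take constants $0\leq d_0,\dots,d_{\ell-1}\leq N$ with $1+\sum_{i<\ell}d_i(N+1)^i=0$. These rules can be satisfied if and only if $N^\ell<p\leq(N+1)^\ell$. So $N=N(p)$ is determined by $p$. If $p$ is large, then $|P|<p$ at all arguments in $[N]$, so there $P$ vanishes in $k$ if and only if it vanishes in ${\mathbb Z}$.

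{\it The computation.} Take constants $j,u,v,\bar y$ in $[N]$ with $P(\iota,j,u,v,\bar y)=0$, where $\iota$ is written as $1+\dots+1$. Require that at least one of the following holds.
\begin{itemize}
\item $P(\iota,j,u',v',\bar y')\neq0$ for all $u',v',\bar y'$ in $[N-1]$.
\item If $j',u',v',\bar y'$ are in $[N]$ and $P(\iota,j',u',v',\bar y')=0$, then $j'\leq j$.
\end{itemize}
A disjunction of two universal statements is universal, so this is a rule.

{\it The set $S$.} Take a function $\mu$ such that, for all $a\neq-1$, we have $\mu(a+1)=1$ if $\mu(a)=v$, and $\mu(a+1)=\mu(a)+1$ otherwise. So for $1\leq a<p$, $\mu(a)$ is the residue of $a$ modulo $v$ in $[v]$. Require that $\hat z(a)\neq0$ implies $1\leq\mu(a)\leq u$, for all $z\in S$ and $a\in k$.

The number of constants does not depend on the program. Let $h(j)$ be the least $h$ such that $P(\iota,j,u,v,\bar y)=0$ has a solution with $u,v,\bar y$ in $[h]$. Then $h(j)\geq v_j\geq j$. For large $p$, let $J(p)$ consist of all $j$ with $h(j)=N(p)$, together with the largest $j$ with $h(j)\leq N(p)$. This is exactly the set of possible values of the constant $j$. Define $\rho(p)=\max_{j\in J(p)}\rho_j$.

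We have $\min J(p)\to\infty$. By Ingham's theorem \cite{ingham}, there is a prime between $x$ and $x+x^{2/3}$ for all large $x$. So every large integer is $N(p)$ for some $p$, and every large $j$ belongs to some $J(p)$. Statement 1 follows.

The number of $a\in[p-1]$ with $\mu(a)\leq u$ is $\rho_j(p-1)+O(v)$, and $v\leq N<p^{1/3}$. So the largest set $S$ allowed by the last rule has size $|F|^{\rho_j+o(1)}$. Statements 2 and 3 now follow from Lemma \ref{shape}.
\end{pf}

\section{Relations with a prescribed exponent}\label{sec:relations}

We now prove the theorem from which all results in the introduction are derived.

\begin{theorem}\label{main}
There exist absolute positive integers $r$ and $\beta_0$ such that the following holds. From a program for a sequence $(\rho_j)$ of rationals in $(0,1]$, one can compute a local property $\PP$ of arity $r$ with upper exponent $\beta_0+\limsup\rho_j$. If $(\rho_j)$ converges, then this number is the exponent of $\PP$.
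\end{theorem}

\begin{pf}
Let $\psi$ be given by Lemma \ref{arithmetic}, and let $C$ and $K$ be as in Lemma \ref{extraction}. Put $M=11C$, $\beta_0=3M$ and $\rho=\limsup\rho_j$. Our tuples consist of $M$ blocks that share their $z$-coordinate and have no other coordinate in common. A relation has property $\PP$ if, for each $t\in[M]$, the $t$-th blocks of its tuples form a $K$-consistent set. This is a local property, and its description can be computed.

Let $p$ be the largest prime with $p^{p-1}\leq n$, and take the full model from Lemma \ref{arithmetic}. Identify $F$ with a subset of $[n]$. Choose $z\in S$, and choose $\xi,a,b\in F$ freely in each block. Define $\eta$ by $(\xi,\eta)\in D$, and define the other entries by (R2). The resulting relation has property $\PP$, since the model itself is a realization. It has $|S||F|^{3M}$ tuples, and $|F|=n^{1-o(1)}$ by the prime number theorem. This proves the required lower bounds.

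For the upper bound, let $R\subseteq[n]^r$ be a nonempty relation with property $\PP$. By dyadic pigeonholing, there exist a set $Z_0$ of $z$-symbols and an integer $w\geq1$ such that each member of $Z_0$ lies in at least $w$ tuples, and $|R|=O(|Z_0|w\log n)$. A block is determined by $z,\xi,a,b$, so $w\leq n^{3M}$. Write $w=(2n^3/L)^M$ with $L\geq2$. Then
\begin{equation}\label{Rbound}
|R|=O\big(|Z_0|\,n^{3M}L^{-M}\log n\big).
\end{equation}
If $L^M\geq n$, then $|R|=O(n^{3M}\log n)$ and we are done. So assume that $n>L^{11C}$.

For every $z\in Z_0$, there exists $t\in[M]$ such that $z$ lies in at least $n^3/L$ distinct $t$-th blocks. The same $t$ works for a set $Z\subseteq Z_0$ with $|Z|\geq|Z_0|/M$. Apply Lemma \ref{extraction} to the $t$-th blocks. The model we obtain satisfies
$$|D|\geq n/L^C>(L^Cn)^{5/6}\geq|F|^{5/6}.$$
Also $|F|\geq|D|\to\infty$ as $n\to\infty$. By Lemma \ref{arithmetic},
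$$|Z_0|\leq ML^C|S|\leq ML^C(L^Cn)^{\rho+o(1)}\leq L^{2C}n^{\rho+o(1)}.$$
Since $M\geq2C$, (\ref{Rbound}) gives $|R|\leq n^{3M+\rho+o(1)}$.
\end{pf}

\bigskip

The next construction changes the exponent, and it also represents the relation by a graph with few edges. Let $\PP$ be a local property of arity $r$, and let $1\leq d<T$ be integers. Define a bipartite graph $H_0$, which depends only on $r,d,T$, as follows.
\begin{itemize}
\item It has a vertex $x_{t,i}$ for all $t\in[T]$ and $i\in[r]$.
\item It has a vertex $w_{J,t,i}$ for all $J\subseteq[T]$ with $|J|=d$, all $t\in[T]-J$ and all $i\in[r]$.
\item The neighbors of $w_{J,t,i}$ are $x_{t,i}$ and all $x_{t',i'}$ with $t'\in J$ and $i'\in[r]$.
\end{itemize}
A set $\Phi$ of maps with domain $V(H_0)$ is {\it admissible} if the following hold.
\begin{itemize}
\item[(AD1)] Two members of $\Phi$ agree on $w_{J,t,i}$ if and only if they agree on all its neighbors.
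\item[(AD2)] For each $t\in[T]$, the relation $\{(\phi(x_{t,1}),\dots,\phi(x_{t,r})):\phi\in\Phi\}$ has property $\PP$.
\end{itemize}
Admissibility is a local property of arity $|V(H_0)|$. An {\it $H_0$-colored graph} is a graph together with a homomorphism to $H_0$. A {\it canonical copy} in it is a homomorphism from $H_0$ that maps each vertex $c$ to a vertex of color $c$.

\begin{lemma}\label{scaling}
Let $\PP$ have upper exponent $\beta\geq1$, and let $\alpha=T\beta/(d\beta+1)$.
\begin{enumerate}
\item Every admissible set of maps from $V(H_0)$ to $[n]$ has size at most $n^{\alpha+o(1)}$.
\item For infinitely many $n$, there exists an $H_0$-colored graph $G_0$ with $|V(G_0)|+|E(G_0)|\leq n$ whose canonical copies form an admissible set of size $n^{\alpha-o(1)}$. If $\beta$ is the exponent of $\PP$, then this holds for all large $n$.
\end{enumerate}
\end{lemma}

\begin{pf}
Fix $\beta'>\beta$, so $\ex(\PP,m)=O(m^{\beta'})$. Let $\phi$ be a uniformly random member of an admissible set $\Phi$. Put $Y_t=(\phi(x_{t,i}))_{i\in[r]}$ and $Y_J=(Y_t)_{t\in J}$. Let $h_k$ be the average of $\Ent(Y_J)$ over all $k$-element sets $J$. By (AD1), $h_T=\log|\Phi|$. The difference $h_{k+1}-h_k$ is the average of $\Ent(Y_t\mid Y_J)$ over $|J|=k$ and $t\notin J$, so it is nonincreasing in $k$.

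Fix $J$ with $|J|=d$, and fix $t\notin J$. For a value $y$ of $Y_J$, let $n_y$ be the sum over $i\in[r]$ of the number of values of $\phi(x_{t,i})$ that occur together with $y$. By (AD1), $\sum_yn_y\leq rn$. By Jensen's inequality,
$${\mathbb E}\log n_{Y_J}+\Ent(Y_J)\leq\log\sum_yn_y\leq\log(rn).$$
By (AD2), at most $\ex(\PP,n_y)$ values of $Y_t$ occur together with $y$. Hence
$$\Ent(Y_t\mid Y_J)\leq\beta'\big(\log n-\Ent(Y_J)\big)+O(1).$$
Let $\delta=h_{d+1}-h_d$. Averaging gives $h_d\leq\log n-\delta/\beta'+O(1)$. Since $h_d\geq d\delta$, we have $(d+1/\beta')\delta\leq\log n+O(1)$. As $T-d-1/\beta'\geq0$,
$$h_T\leq h_d+(T-d)\delta\leq\log n+(T-d-1/\beta')\delta+O(1)\leq\frac{T}{d+1/\beta'}\log n+O(1).$$
Letting $\beta'\to\beta$ proves Statement 1.

For Statement 2, let $R\subseteq[m]^r$ have property $\PP$ and size $m^{\beta-o(1)}\leq m^\beta$. The vertices of $G_0$ of color $x_{t,i}$ form a copy of $[m]$. The vertices of color $w_{J,t,i}$ form a copy of $R^J\times[m]$, and each is adjacent to the $dr+1$ vertices named by its entries. Every $t$ belongs to some $J$, so the canonical copies correspond bijectively to the members of $R^T$. They form an admissible set, and $G_0$ has $O(m^{d\beta+1})$ vertices and edges. Such a relation $R$ exists for infinitely many $m$, and for all large $m$ if $\beta$ is the exponent.
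\end{pf}

\begin{corollary}\label{choice}
Let $\alpha\geq1$ be limsup computable. Then there exist $1\leq d<T$ and a local property $\PP$ with upper exponent $\beta\geq1$ such that $\alpha=T\beta/(d\beta+1)$. If $\alpha$ is limit computable, then $\PP$ can be chosen to have exponent $\beta$.
\end{corollary}

\begin{pf}
If $\alpha$ is rational, then take the property of arity one that always holds. It has exponent $1$, and we can write $\alpha=T/(d+1)$ with $1\leq d<T$.

If $\alpha$ is irrational, then choose $T>\alpha$ such that the fractional part of $T/\alpha$ lies in $(0,1/\beta_0)$. Let $d=\lfloor T/\alpha\rfloor$ and $\beta=\alpha/(T-d\alpha)$. Then $1\leq d<T$, $\beta>\beta_0$ and $\alpha=T\beta/(d\beta+1)$. The function $x\mapsto x/(T-dx)$ is increasing and continuous near $\alpha$. So $\beta$ is limsup computable, and it is limit computable if $\alpha$ is.

Write $\beta=\beta_0+b+\rho$, where $b\geq0$ is an integer and $0\leq\rho<1$. Take a computable sequence with upper limit $\rho$, convergent if $\alpha$ is limit computable, and truncate its $j$-th member to $[1/j,1]$. Apply Theorem \ref{main} to this sequence, and append $b$ unconstrained coordinates. This multiplies $\ex(\PP,n)$ by $n^b$.
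\end{pf}

\begin{corollary}\label{halting}
For every $g>0$, there exist $T$ and rationals $\alpha_0,\alpha_1$ with $\alpha_1-\alpha_0>g$ such that the following holds. From a Turing machine one can compute a local property of the fixed arity $r$ that has an exponent $\beta\geq1$, such that $T\beta/(\beta+1)$ equals $\alpha_1$ if the machine halts and equals $\alpha_0$ otherwise.
\end{corollary}

\begin{pf}
Let $\rho_j=1$ if the machine halts within $j$ steps, and let $\rho_j=1/j$ otherwise. Theorem \ref{main} gives $\beta=\beta_0+1$ or $\beta=\beta_0$, respectively. Take $T>\max\{1,g\}(\beta_0+1)(\beta_0+2)$.
\end{pf}

\section{Graphs and hypergraphs}\label{sec:graphs}

Throughout this section, $\PP,d,T,H_0,\alpha$ are as in Lemma \ref{scaling}, and $K\geq2$ is such that admissibility is determined by subsets of size at most $K$. Each construction below is effective. So it suffices to realize $\alpha$ in each setting, and then to apply Corollary \ref{choice}, or Corollary \ref{halting} with $d=1$.

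\subsection{Somewhere dense classes}

\noindent{\bf Proof of Theorems \ref{classification} and \ref{gap}.}
Let $\G$ contain the $p$-subdivision of every graph, and identify $V(H_0)$ with $[h]$. For an $H_0$-colored graph $G_0$, define $G_0^*$ in three steps. Replace each edge by a path of length $h+1$. At each original vertex of color $c$, attach a new cycle of length $c+2$. Then take the $p$-subdivision. The graph $G_0^*$ belongs to $\G$, also after isolated vertices are added, and it has $O(|V(G_0)|+|E(G_0)|)$ vertices. Let $H=H_0^*$. This graph depends only on $r,d,T,p$.

Let $\F$ consist, up to isomorphism, of the graphs that are unions of the images of at most $K$ embeddings of $H$ such that either
\begin{itemize}
\item the restrictions of these embeddings to $V(H_0)$ form a set that is not admissible, or
\item two of them agree on $V(H_0)$ but have different subgraphs as their images.
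\end{itemize}
If $G$ has no subgraph in $\F$, then the restrictions of all embeddings of $H$ in $G$ form an admissible set, and each restriction determines the copy of $H$. By Lemma \ref{scaling}, $\ex(H,\G_\F,n)\leq n^{\alpha+o(1)}$.

For the lower bound, take $G_0$ from Lemma \ref{scaling}. The only cycles of length $(c+2)(p+1)$ in $G_0^*$, for $c\in[h]$, are those attached at vertices of color $c$. Each of them has at most one vertex of degree at least three. So every embedding of $H$ in $G_0^*$ maps each $c\in V(H_0)$ to an original vertex of color $c$. Moreover, a path of length $(h+1)(p+1)$ between two original vertices must be a subdivided edge of $G_0$. Hence every embedding restricts to a canonical copy in $G_0$, and this copy determines its image. Conversely, every canonical copy extends to an embedding. So $G_0^*$ has no subgraph in $\F$, and it has $n^{\alpha-o(1)}$ copies of $H$. The members of $\F$ have no isolated vertices, so we can add isolated vertices to reach any larger order.

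This proves Theorem \ref{gap} and both numbered statements of Theorem \ref{classification}.

Finally, suppose that membership in $\G$ is decidable, and let $H$ and $\F$ be arbitrary. Then $\ex(H,\G_\F,n)$ is a computable function of $n$. So a positive asymptotic logarithmic density is limsup computable, and a positive exponent is limit computable. If the density is positive, then for every $t$ some member of $\G_\F$ has $t$ copies of $H$. Their union is a member of $\G_\F$ with at most $t|V(H)|$ vertices. So the density is at least $1$.
$\Box$

\subsection{Uniform hypergraphs}

\noindent{\bf Proof of Theorem \ref{hyper}.}
Necessity follows as in the preceding paragraph. For the other statements, let $\PP'$ denote admissibility, a local property of arity $h=|V(H_0)|$. By Lemma \ref{scaling}, it has exponent $\alpha$ when $\PP$ has an exponent.

Let $k=2^h-1$. For a relation $R$ of arity $h$, form a $k$-uniform hypergraph $\widetilde R$ as follows. Replace each entry that occurs in coordinate $i$ by its own set of $2^{i-1}$ vertices, and replace each tuple by the union of its $h$ sets. Two tuples agree in coordinate $i$ if and only if the $i$-th binary digit of the size of the intersection of their edges is $1$.

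Let $\F$ consist, up to isomorphism, of the $k$-uniform hypergraphs with at most $K+2^k+1$ edges and no isolated vertices that are not isomorphic to $\widetilde R$ for any $R$ with property $\PP'$. If $R$ has property $\PP'$, then $\widetilde R$ is $\F$-free. So $\ex(n,\F)\geq\ex(\PP',\lfloor n/k\rfloor)$.

Consider an $\F$-free hypergraph on $n$ vertices. Write $e\sim_ie'$ if the $i$-th binary digit of $|e\cap e'|$ is $1$. By considering three edges at a time, we see that $\sim_i$ is an equivalence relation. For an edge $e$, choose at most $2^k$ edges that realize all sets of the form $e\cap e'$. Together with $e$, they form a copy of some $\widetilde R$. So $e$ contains a vertex $v_i(e)$ such that, for every edge $e'$, we have $v_i(e)\in e'$ if and only if $e\sim_ie'$. Edges in different classes of $\sim_i$ therefore have different vertices $v_i$, so there are at most $n$ classes.

Map each edge to the tuple of its classes under $\sim_1,\dots,\sim_h$. This map is injective. Its image has property $\PP'$, since any $K$ edges form a copy of $\widetilde R$ for some $R$ with property $\PP'$. Thus $\ex(n,\F)\leq\ex(\PP',n)$, and $\ex(n,\F)=n^{\alpha+o(1)}$. In the setting of Corollary \ref{halting}, $k$ does not depend on the machine, and a gap larger than $2g$ excludes approximation to within $g$.
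$\Box$

\subsection{One forbidden graph}

We replace a family by one graph at the cost of adding an integer to the exponent. Hou and Yang \cite{hy} made a reduction of this kind for the families of Bukh and Conlon. Ours uses the standard device of recording colors by a graph with few endomorphisms (see \cite{hell}).

\medskip
\noindent{\bf Proof of Theorem \ref{single}.}
Since integers may be added to $\alpha$, we may assume that $\alpha\geq1$, and that $\PP$ has an exponent. Let $P_1,\dots,P_f$ be the $H_0$-colored graphs, up to color-preserving isomorphism, that are unions of at most $K$ canonical copies forming a set that is not admissible. The canonical copies in an $H_0$-colored graph form an admissible set if and only if the graph contains no color-preserving copy of any $P_i$.

Let $\Gamma$ be the third power of a long cycle whose length is $1$ modulo $4$. Its independence number is less than $|V(\Gamma)|/4$, so it is not $4$-colorable. After one vertex is deleted, the others can be colored cyclically with four colors. Hence every endomorphism of $\Gamma$ is surjective, and so it is an automorphism. For each $i\in[f]$ and $c\in V(H_0)$, choose a pair $\Pi_{i,c}$ of vertices of $\Gamma$. Choose them so that the distances within the pairs are distinct and at least three.

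Let $F$ be obtained from the disjoint union of $\Gamma,P_1,\dots,P_f$ by joining each vertex of $P_i$ of color $c$ to both vertices of $\Pi_{i,c}$. Let $H$ be obtained from $H_0$ as follows. For each $i\in[f]$, add a new copy of $F-V(P_i)$, let $\Gamma_i$ be its copy of $\Gamma$, and join each $c\in V(H_0)$ to the pair $\Pi_{i,c}$ in $\Gamma_i$. Call the added vertices {\it private}, and let $t$ be their number. We show that $\ex(n,H,F)=n^{\alpha+t+o(1)}$.

Let $G$ be an $F$-free graph on $n$ vertices. Color it randomly with $V(H)$. For some coloring, a constant fraction of the embeddings of $H$ preserve colors. Fix the images of the private vertices, which can be done in at most $n^t$ ways. Consider the color-preserving embeddings with these images, and let $G_0$ be the union of their restrictions to $H_0$. A color-preserving copy of $P_i$ in $G_0$, together with the fixed copy of $F-V(P_i)$, would form a copy of $F$. So the restrictions form an admissible set, and Lemma \ref{scaling} gives the upper bound.

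For the lower bound, start with $H$, replace $H_0$ by the graph $G_0$ of Lemma \ref{scaling}, and replace each private vertex by a stable set of size $n$. Each edge of $H$ with a private end becomes a complete bipartite graph. The resulting graph $G$ has $O(n)$ vertices, at least $n^{\alpha+t-o(1)}$ copies of $H$, and a natural homomorphism to $H$.

Suppose that $G$ contains $F$, and let $\phi:F\to H$ be the resulting homomorphism. The graph $H-\bigcup_iV(\Gamma_i)$ is bipartite, and the neighbors in $\bigcup_iV(\Gamma_i)$ of any of its vertices are pairwise nonadjacent. So every $K_4$ in $H$ lies in some $\Gamma_i$. Since $\Gamma$ is connected and each of its edges lies in a $K_4$, $\phi$ maps $\Gamma$ into a single $\Gamma_i$, and it does so isomorphically. A vertex of $P_i$ of color $c$ is mapped to a common neighbor of two vertices of $\Gamma_i$ whose distance in $\Gamma_i$ is that of $\Pi_{i,c}$. The only possibility is $c\in V(H_0)$. So $G_0$ contains a color-preserving copy of $P_i$, a contradiction.

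Since $t$ is computed along with $H$ and $F$, Corollary \ref{halting} gives the second statement.
$\Box$

\section{Concluding remarks}

In a monotone nowhere dense class, the exponent of a subgraph count is explained by duplicating parts of $H$ \cite{liu}. Theorem \ref{classification} shows that this kind of description cannot be extended to all subclasses $\G_\F$ of any somewhere dense monotone class. For decidable classes, the only restrictions on a positive exponent are the two obvious ones: it is at least $1$, and it is the limit of a computable sequence.

Theorem \ref{gap} also limits what a counterpart of flag algebras for sparse graphs can do. Consider any sound method with finite, mechanically checkable certificates for upper bounds on exponents. If it could certify every true bound up to an additive error $g$, then the machines that do not halt would be computably enumerable. So every such method misses the true exponent by more than $g$ on some instance, already for subclasses of the $2$-degenerate graphs.

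We have not tried to optimize the size of $H$ or the uniformity $k$, and our proof does not reach $H=K_2$. In particular, it does not decide whether the exponent of the ordinary Tur\'an number of a finite family of graphs can be approximated by an algorithm. Also, Theorem \ref{single} describes the exponents for one forbidden graph only modulo the integers.

\begin{thebibliography}{99}
\small
\bibitem{ab} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, arXiv:2609.25050.
\bibitem{as} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, J. Combin. Theory Ser. B 121 (2016), 146--172.
\bibitem{bkt} J. Bourgain, N. Katz and T. Tao, A sum-product estimate in finite fields, and applications, Geom. Funct. Anal. 14 (2004), 27--57.
\bibitem{bclv} L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, The Aldous--Lyons conjecture I: Subgroup tests, arXiv:2408.00110.
\bibitem{bcv} L. Bowen, M. Chapman and T. Vidick, The Aldous--Lyons conjecture II: Undecidability, arXiv:2501.00173.
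\bibitem{bc} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, J. Eur. Math. Soc. 20 (2018), 1747--1757.
\bibitem{ehk} S. English, A. Halfpap and R. A. Krueger, Rational exponents for cliques, preprint.
\bibitem{es} S. English and S. Spiro, Rational exponents for general graphs, arXiv:2506.19061.
\bibitem{e} D. Eppstein, Connectivity, graph minors, and subgraph multiplicity, J. Graph Theory 17 (1993), 409--416.
\bibitem{fitch} M. Fitch, Rational exponents for hypergraph Tur\'an problems, J. Comb. 10 (2019), 61--86.
\bibitem{frankl} P. Frankl, All rationals occur as exponents, J. Combin. Theory Ser. A 42 (1986), 200--206.
\bibitem{fs} Z. F\"uredi and M. Simonovits, The history of degenerate (bipartite) extremal graph problems, in: Erd\H{o}s Centennial, Springer, 2013, 169--264.
\bibitem{g} W. T. Gowers, A new proof of Szemer\'edi's theorem for arithmetic progressions of length four, Geom. Funct. Anal. 8 (1998), 529--551.
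\bibitem{gl} W. T. Gowers and J. Long, Partial associativity and rough approximate groups, Geom. Funct. Anal. 30 (2020), 1583--1647.
\bibitem{hn} H. Hatami and S. Norine, Undecidability of linear inequalities in graph homomorphism densities, J. Amer. Math. Soc. 24 (2011), 547--565.
\bibitem{hell} P. Hell and J. Ne\v{s}et\v{r}il, Graphs and Homomorphisms, Oxford University Press, 2004.
\bibitem{hy} J. Hou and C. Yang, On the generalized rational exponents conjecture, arXiv:2608.19923.
\bibitem{hjw} T. Huynh, G. Joret and D. R. Wood, Subgraph densities in a surface, arXiv:2003.13777.
\bibitem{ingham} A. E. Ingham, On the difference between consecutive primes, Quart. J. Math. 8 (1937), 255--266.
\bibitem{liu} C.-H. Liu, Homomorphism counts in robustly sparse graphs, arXiv:2107.00874.
\bibitem{mat} Yu. V. Matiyasevich, Hilbert's Tenth Problem, MIT Press, 1993.
\bibitem{no_count} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez, How many $F$'s are there in $G$?, European J. Combin. 32 (2011), 1126--1141.
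\bibitem{no_book} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez, Sparsity: Graphs, Structures, and Algorithms, Springer, 2012.
\bibitem{y} G. Yashfe, On the recognition problem for limits of entropy functions, arXiv:2509.06302.
\bibitem{zw} X. Zheng and K. Weihrauch, The arithmetical hierarchy of real numbers, Math. Log. Q. 47 (2001), 51--65.
\bibitem{zou} T. Zou, Pseudofinite difference fields and counting dimensions, J. Math. Log. 21 (2021).
\end{thebibliography}

\end{document}
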